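\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\PSLC}{{\rm PSL}_2\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}

\title{Peripheral birationality by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agol and Vargas Pallete proved that, for a compact hyperbolizable $3$-manifold $M$, restriction to $\partial M$ maps the geometric component of the $\PSLC$-character variety birationally onto its image. We give a short proof. Two representations that agree on $\partial M$ glue to a representation of the double of $M$, whose volume changes sign when they are exchanged. If the first is generic and the second is not conjugate to it, this volume is positive, so they cannot both be generic. In the convex co-compact case the proof uses no pleated surfaces, no Bonahon--Schl\"afli formula, no co-compact extensions and no previously known volume rigidity theorem.
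\end{abstract}

\maketitle

\section{Introduction}

How much of a representation $\pi_1(M)\to\PSLC$ of a compact $3$-manifold group can be recovered from $\partial M$? On the component of the character variety that contains the hyperbolic structures, the answer is generically all of it. Dunfield \cite{Dunfield} proved this for finite volume manifolds with one cusp, Klaff and Tillmann \cite{KT} for any number of cusps, and Agol and Vargas Pallete \cite{AVP} for convex co-compact manifolds.

These proofs share a plan. One defines the volume of a representation of $\pi_1(M)$, shows by a Schl\"afli formula that it generically depends only on peripheral data, and applies volume rigidity of closed manifolds at a Zariski dense set of characters. In \cite{AVP} the volume is the one enclosed by pleated surfaces, and most of the work goes into extending the Bonahon--Schl\"afli formula to surfaces with elliptic cuffs. The closed manifolds come from Brooks' theorem on co-compact extensions.

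We keep Dunfield's idea that volume singles out the geometric character in a fiber, but we assign no volume to a representation of $\pi_1(M)$. We glue two of them and work on the double of $M$. The double is closed, so volume takes finitely many values there, and its sign is a constructible condition. It is therefore enough to determine the sign when one half is convex co-compact. For this we use the barycenter map of Douady--Earle \cite{DE} and Besson--Courtois--Gallot \cite{BCG95}, which has been applied to volumes of representations in \cite{BCG07,FK} and to convex cores in \cite{Storm}. The additional observation needed here is that, far from the convex core, the barycenter map moves points outward up to a negligible error. We prove everything that the convex co-compact case requires about volume and barycenters.

\subsection{Example}
Suppose that $M$ is a compact hyperbolic manifold with totally geodesic boundary and holonomy $\rho$. The boundary groups are Fuchsian, so $\rho$ and its complex conjugate $\bar\rho$ have the same peripheral character, although they are not conjugate. Gluing $\rho$ to $\bar\rho$ gives the hyperbolic structure on the double, of volume $2\vol(M)$. Gluing in the other order gives volume $-2\vol(M)$. The sign tells us which half is the correctly oriented structure, and Lemma \ref{lem:sign} says that it always does.

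\subsection{Outline}
Section \ref{sec:background} fixes notation and proves two classical lemmas, one on volume and one on barycenters. Section \ref{sec:proof} determines the sign of the volume on the double and deduces the theorem below, which is the main theorem of \cite{AVP}. We allow tori in $\partial M$, a case sketched in a remark of \cite{AVP}. Subsection \ref{subsec:tori} treats them by Dehn filling, and is not needed for convex co-compact manifolds.

\begin{maintheorem}
Let $M$ be a compact, connected, oriented, hyperbolizable $3$-manifold with $\partial M\neq\emptyset$, and let $\chi_0(M)$ be the geometric component of its $\PSLC$-character variety. The peripheral map $i_*:\chi_0(M)\to\chi(\partial M)$ is birational onto the Zariski closure of its image.
\end{maintheorem}

\section{Background}\label{sec:background}

\subsection{Character variety}\label{subsec:character}

Write $G=\PSLC$, $R(M)={\rm Hom}(\pi_1(M),G)$ and $\chi(M)=R(M)/\!\!/G$. Let $\chi(\partial M)$ be the product of the character varieties of the boundary components, and let $i_*:\chi(M)\to\chi(\partial M)$ be the restriction map. Conjugacy classes of representations are the same as isomorphism classes of flat $G$-bundles. Exactly one closed conjugacy class lies over each character. A representation is \emph{irreducible} if it fixes no point of $S^2=\partial_\infty\HH$. The irreducible characters form a Zariski open set, and each of them comes from a single conjugacy class (see \cite{HP}).

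If $\pi_1(M)$ is abelian, then $M$ is a ball, a solid torus or $T^2\times I$. Some boundary group then surjects onto $\pi_1(M)$, and $i_*$ is a closed embedding. From now on $\pi_1(M)$ is not abelian.

Call a character \emph{geometric} if it comes from a geometrically finite hyperbolic structure without rank-one cusps on the interior of $M$, with orientation-preserving developing map. The geometric component $\chi_0(M)$ is an irreducible component of $\chi(M)$ containing such a character. When $\partial M$ has no tori, these structures are the convex co-compact ones. Their characters then form an open subset of $\chi(M)$ in the classical topology \cite{Marden}, so those lying in $\chi_0(M)$ are Zariski dense in it.

A geometric character is irreducible on each boundary component $S$ of genus at least two. Otherwise the image of $\pi_1(S)$ would be elementary. The component of the domain of discontinuity on which it acts with quotient $S$ would then be a sphere with at most two punctures, which is not hyperbolic.

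We use three standard facts about complex varieties (see \cite[Lectures 3 and 7]{Harris}). Regular maps send constructible sets to constructible sets. A Zariski dense constructible subset of an irreducible variety contains a non-empty Zariski open set. A regular map on an irreducible variety that is injective on a non-empty Zariski open set is birational onto the closure of its image.

\subsection{Volume variation}

Let $D$ be a closed, connected, oriented $3$-manifold and let $\eta\in R(D)$. A section $s$ of the associated flat $\HH$-bundle is an $\eta$-equivariant map $\widetilde D\to\HH$. If $\omega$ is the volume form of $\HH$, then $s^*\omega$ descends to $D$, and we put
\[
\vol(\eta)=\int_D s^*\omega .
\]
Since $\HH$ is contractible, sections exist and are all homotopic. By Stokes' theorem every continuous, piecewise smooth section gives the same value. It is well known that $\vol$ is locally constant \cite{Reznikov,BCG07}. The proof below is the usual Chern--Simons computation.

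\begin{lem}\label{lem:constructible}
The set $\{\eta\in R(D):\vol(\eta)\le 0\}$ is constructible.
\end{lem}

\begin{proof}
The variety $R(D)$ is a finite union of smooth, connected, locally closed subvarieties. So it suffices to show that $\vol$ is constant along a smooth path $\eta_t$.

Choose smooth sections $s_t$ depending smoothly on $t$. They reduce the flat $G$-bundles to a smooth family of ${\rm SO}(3)$-bundles, which we identify with a fixed bundle $Q$. Using $\mathfrak{sl}_2\mathbb{C}=\mathfrak{su}_2\oplus i\,\mathfrak{su}_2$, write the flat connection as $a+ib$. Here $a=a_t$ is a connection on $Q$, and $b=b_t\in\Omega^1(D,{\rm ad}\,Q)$ is the derivative of $s_t$. Thus $s_t^*\omega$ is a universal multiple of $\langle b,[b,b]\rangle$, where $\langle\cdot,\cdot\rangle$ is an invariant inner product on $\mathfrak{su}_2$.

Flatness says that $d_ab=0$ and that the curvature of $a$ is $\frac12[b,b]$. Differentiating the second condition gives $d_a\dot a=[\dot b,b]$. Since $\langle\cdot,[\cdot,\cdot]\rangle$ is symmetric on $1$-forms,
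\[
\frac{d}{dt}\langle b,[b,b]\rangle=3\langle b,[\dot b,b]\rangle=3\langle b,d_a\dot a\rangle=-3\,d\langle b,\dot a\rangle ,
\]
and this integrates to zero over $D$.
\end{proof}

\subsection{Barycenter extension}

For $x\in\HH$, let $\nu_x$ be the visual probability measure on $S^2$, and let $\theta_x(\xi)$ be the unit vector at $x$ pointing to $\xi\in S^2$. The field $\theta(\xi)$ is minus the gradient of a Busemann function. For $u\in T_x\HH$ we have the standard formulas
\begin{equation}\label{eq:basic}
\nabla_u\theta=-u+\langle u,\theta_x\rangle\theta_x,\qquad
\partial_u\nu_x=2\langle u,\theta_x\rangle\,\nu_x,\qquad
\int\theta_x\theta_x^T\,d\nu_x=\tfrac13 I .
\end{equation}
The next lemma and its proof follow \cite{DE,BCG95}. We write $\Jac$ for the signed Jacobian.

\begin{lem}\label{lem:barycenter}
Let $\phi:S^2\to S^2$ be a measurable map, defined almost everywhere, whose fibers have measure zero. For each $x\in\HH$ there is a unique $F(x)\in\HH$ with
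\begin{equation}\label{eq:bar}
\int\theta_{F(x)}(\phi\xi)\,d\nu_x(\xi)=0 .
\end{equation}
The map $F$ is smooth. Writing $\theta'(\xi)=\theta_{F(x)}(\phi\xi)$, we have
\begin{equation}\label{eq:dF}
(I-H)\,dF_x=L,\qquad\text{where}\quad H=\int\theta'\theta'^{\,T}d\nu_x,\quad L=2\int\theta'\theta_x^T\,d\nu_x .
\end{equation}
Moreover $\Jac F(x)\le1$, and equality implies that $dF_x$ is an isometry.
\end{lem}

\begin{proof}
The field $y\mapsto\int\theta_y(\phi\xi)\,d\nu_x(\xi)$ is minus the gradient of an average of Busemann functions. As $\phi_*\nu_x$ has no atoms, this average has positive definite Hessian by \eqref{eq:basic}, and its slope along every ray tends to $1$. It therefore has a unique critical point $F(x)$, where its Hessian is $I-H$. The implicit function theorem shows that $F$ is smooth, and differentiating \eqref{eq:bar} gives \eqref{eq:dF}.

By Cauchy--Schwarz, $\langle Lu,v\rangle^2\le\frac43|u|^2\langle Hv,v\rangle$, that is, $LL^T\le\frac43H$. The eigenvalues of $H$ are non-negative with sum $1$, so their elementary symmetric functions satisfy $\sigma_2\ge9\sigma_3$ and $\sigma_2^2\ge3\sigma_3$. Hence
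\[
\det(I-H)^2=(\sigma_2-\sigma_3)^2\ \ge\ \tfrac{64}{81}\sigma_2^2\ \ge\ \tfrac{64}{27}\sigma_3\ \ge\ (\det L)^2 ,
\]
and $\Jac F(x)\le 1$. If equality holds then $\sigma_2=9\sigma_3>0$, which forces $H=\frac13I$. Then $dF_x=\frac32L$ has norm at most $1$ and determinant $1$, so it is an isometry.
\end{proof}

\section{Proof of Main theorem}\label{sec:proof}

Let $D$ be the double of $M$, oriented like the first copy of $M$. Let $p,q:R(D)\to\chi(M)$ be the restrictions to the first and second copies. Define the set of \emph{bad} characters by
\[
B(M)=\{\,p(\eta)\ :\ \eta\in R(D),\ \vol(\eta)\le0,\ p(\eta)\neq q(\eta)\,\}.
\]
It is constructible by Lemma \ref{lem:constructible}. The geometry of the proof is in the following lemma.

\begin{lem}\label{lem:sign}
If $\partial M$ has no tori, then no geometric character is bad.
\end{lem}

\begin{proof}
Suppose that $p(\eta)$ is geometric and $\vol(\eta)\le0$. We may take the first half of $\eta$ to be the inclusion of a convex co-compact group $\Gamma<G$. Let $\rho:\Gamma\to G$ be the second half. We must show that $\rho$ is conjugate to the inclusion.

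View $M$ as a compact submanifold of $N=\HH/\Gamma$ with complement $\partial M\times(0,\infty)$. The two halves of $\eta$ extend to flat $\HH$-bundles over $N$, which the gluing identifies on a neighborhood of $N\setminus{\rm int}\,M$. The identity of $\HH$ is a section of the first bundle. Choose a smooth section of the second that agrees with it outside ${\rm int}\,M$. This is a $\rho$-equivariant map $f:\HH\to\HH$ that is locally an element of $G$ outside the preimage of $M$. The two sections together form a section over $D$, so
\begin{equation}\label{eq:vol}
\vol(\eta)=\int_M(1-\Jac f).
\end{equation}
We will compare $f$ with the barycenter extension of its boundary values.

\smallskip
\noindent\emph{Step 1: the boundary map.}
Let $\Lambda$ be the limit set of $\Gamma$, let $C$ be its convex hull, and let $N_r$ be the closed $r$-neighborhood of $C/\Gamma$. Fix $r_0$ with $M\subset N_{r_0}$. Each point of $S^2\setminus\Lambda$ has a half-space neighborhood at distance more than $r_0$ from $C$, and on this half-space $f$ is a single element of $G$. So $f$ extends to a $\rho$-equivariant, locally M\"obius map $\phi:S^2\setminus\Lambda\to S^2$.

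Let $x$ be at distance $r>r_0$ from $C$, and let $n$ be the unit vector at $x$ pointing away from the nearest point of $C$. The support plane of $C$ at that point shows that $\Lambda$ lies in the cap
\[
K=\{\xi:\langle\theta_x(\xi),n\rangle\le-1+2\eps\},\qquad\text{where}\quad
\eps=\nu_x(K)=\frac{1-\tanh r}{2}\le e^{-2r}.
\]
Thus the harmonic function $x\mapsto\nu_x(\Lambda)$ on $N$ tends to zero at infinity, and so it vanishes (this is Ahlfors' argument \cite{Ahlfors}). Hence $\phi$ is defined almost everywhere. Its fibers are countable, so Lemma \ref{lem:barycenter} gives a map $F$, which is $\rho$-equivariant by uniqueness.

\smallskip
\noindent\emph{Step 2: $F$ moves points outward.}
Keep $x$ as above, with $r$ large. The union of the disc $S^2\setminus K$ and the ray from $x$ in the direction $n$ is connected. So a single $g\in G$ agrees with $f$ near $x$ and with $\phi$ off $K$. To make estimates at $x$, we compose $f$, $\phi$ and $F$ with $g^{-1}$ and assume that $g=1$. Use normal coordinates centered at $x$, and identify $\xi$ with $\theta_x(\xi)$, so that $\theta_y(\xi)=\xi+O(|y|)$. Put $w=F(x)$. We claim that, with universal constants,
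\begin{equation}\label{eq:estimates}
w=O(\eps),\qquad dF_x=I+O(\eps),\qquad \langle w,n\rangle\ge-O(\eps^2).
\end{equation}

Let $V(y)=\int\theta_y(\xi)\,d\nu_x(\xi)$. This field is radial by symmetry. By \eqref{eq:basic}, its length increases with $|y|$, and $V(y)=-\frac23y+O(|y|^2)$. Since $\phi$ is the identity off $K$, equation \eqref{eq:bar} reads
\begin{equation}\label{eq:balance}
-V(w)=\int_K\big(\theta_w(\phi\xi)-\theta_w(\xi)\big)\,d\nu_x(\xi).
\end{equation}
The right side has length at most $2\eps$, so $w=O(\eps)$. It follows that $\theta_w(\phi\xi)=\xi+O(\eps)$ outside a set of measure $\eps$. Thus $H=\frac13I+O(\eps)$ and $L=\frac23I+O(\eps)$, and \eqref{eq:dF} gives $dF_x=I+O(\eps)$. Finally, \eqref{eq:balance} now becomes
\[
\tfrac23w=\int_K(\phi\xi-\xi)\,d\nu_x(\xi)+O(\eps^2).
\]
On $K$ we have $\langle\phi\xi,n\rangle\ge-1$ and $\langle\xi,n\rangle\le-1+2\eps$. So the $n$-component of the integral is at least $-2\eps^2$, which proves \eqref{eq:estimates}.

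\smallskip
\noindent\emph{Step 3: Stokes' theorem.}
Let $h_t$ be the geodesic homotopy from $f$ to $F$. The $2$-form
\[
\tau(u,v)=\int_0^1\omega\big(\partial_th_t,\,dh_t(u),\,dh_t(v)\big)\,dt
\]
descends to $N$ and satisfies $d\tau=F^*\omega-f^*\omega$. It is unchanged by the normalization of Step 2. At $x$, in the coordinates of that step, we have $h_t=tw$, $\partial_th_t=w$ and $dh_t=I+O(\eps)$. So if $(n,e_1,e_2)$ is a positive orthonormal frame at $x$, then
\[
\tau(e_1,e_2)=\langle w,n\rangle+O(\eps^2)\ge-O(e^{-4r}).
\]

The surface $\partial N_r$ is $C^1$, with outward normal $n$. As $N_r$ is covered by a ball of radius $r+O(1)$, its volume is $O(e^{2r})$. By the coarea formula, $\partial N_r$ has area $O(e^{2r})$ along some sequence $r\to\infty$. Since $\Jac f=1$ outside $M$, Stokes' theorem and \eqref{eq:vol} give, along this sequence,
\[
\int_{N_r}(1-\Jac F)=\vol(\eta)-\int_{\partial N_r}\tau\ \le\ \vol(\eta)+O(e^{-2r}).
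\]
But $\Jac F\le1$ and $\vol(\eta)\le0$, so $\Jac F\equiv1$. By Lemma \ref{lem:barycenter}, $F$ is an orientation-preserving local isometry of $\HH$, hence an element of $G$. By equivariance it conjugates the inclusion of $\Gamma$ to $\rho$.
\end{proof}

Next we pass from geometric characters to generic ones.

\begin{lem}\label{lem:generic}
There is a non-empty Zariski open set $Z\subset\chi_0(M)$ such that, for every $\alpha\in Z$,
\begin{enumerate}[label=(\alph*)]
\item $\alpha$ is not bad, and
\item the restriction of $\alpha$ to each component of $\partial M$ comes from a single conjugacy class of representations.
\end{enumerate}
\end{lem}

\begin{proof}[Proof when $\partial M$ has no tori]
By Lemma \ref{lem:sign}, the constructible set $B(M)\cap\chi_0(M)$ misses a Zariski dense subset of $\chi_0(M)$. So it contains no non-empty Zariski open set, and hence it is not Zariski dense. Remove its closure from $\chi_0(M)$. Remove also the characters that are reducible on some boundary component, which form a proper closed subset by Subsection \ref{subsec:character}.
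\end{proof}

The case with tori is proved in Subsection \ref{subsec:tori}.

\begin{proof}[Proof of Main Theorem]
Let $\alpha,\beta\in Z$ satisfy $i_*\alpha=i_*\beta$. By (b), flat bundles with these characters are isomorphic over $\partial M$. Gluing them gives $\eta\in R(D)$ with $p(\eta)=\alpha$ and $q(\eta)=\beta$. The reflection of $D$ exchanges $\alpha$ and $\beta$ and changes the sign of the volume, so we may assume that $\vol(\eta)\le0$. Since $\alpha$ is not bad, $\alpha=\beta$. Thus $i_*$ is injective on $Z$, and so it maps $\chi_0(M)$ birationally onto the closure of its image.
\end{proof}

\subsection{Torus boundary components}\label{subsec:tori}

Suppose that $\partial M$ contains $t\geq1$ tori, and fix a geometric character $\alpha_0\in\chi_0(M)$. We fill one cusp at a time, as in \cite[Section 5]{KT}. This uses three standard theorems.

\begin{enumerate}[label=(\roman*)]
\item \cite[Theorem 8.44]{Kapovich} A geometric character is a smooth point of $\chi(M)$, of local dimension $t+\sum_S(3g(S)-3)$. Here $S$ runs over the components of $\partial M$, and $g(S)$ is the genus.
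\item (Thurston, Bonahon--Otal, Comar; see \cite[Theorem 10.1]{ACM}.) For each torus $T\subset\partial M$ there is a sequence of Dehn fillings $M_k$ of $M$ along $T$, with geometric characters $\alpha_k\in\chi(M_k)\subset\chi(M)$ converging to $\alpha_0$.
\item (Gromov--Thurston--Goldman; see \cite[Theorem 6.1]{Dunfield} and \cite{FK}.) For a closed oriented hyperbolic $3$-manifold, the holonomy has strictly larger volume than any representation not conjugate to it in $G$.
\end{enumerate}
We need (iii) only when every component of $\partial M$ is a torus.

\begin{proof}[Proof of Lemma \ref{lem:generic} in general]
It suffices to find one open set for (b) and one for (a). For (b), components of higher genus are handled as before, so consider a torus $T$ and apply (ii). For large $k$ the image of $\pi_1(T)$ under the holonomy of $M_k$ is infinite cyclic. It is loxodromic, because a rank-two parabolic group is not an algebraic limit of cyclic parabolic groups. Also $\alpha_k\in\chi_0(M)$ by (i). Hence some $\gamma\in\pi_1(T)$ has $\tr^2\gamma\notin\{0,4\}$ on a non-empty Zariski open subset of $\chi_0(M)$. Any representation of $\pi_1(T)$ with this property is diagonalizable, so its conjugacy class is closed. This gives (b).

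For (a) we show, by induction on $t$, that $B(M)\cap\chi_0(M)$ is not Zariski dense in $\chi_0(M)$. Let $X_k$ be the component of $\chi(M_k)$ through $\alpha_k$, or the point $\alpha_k$ if $M_k$ is closed. After discarding finitely many $k$, each $X_k$ is an irreducible hypersurface in $\chi_0(M)$ by (i). None of them contains the faithful character $\alpha_0$, but they accumulate on it, so infinitely many are distinct.

Suppose that $B(M)$ contains a non-empty Zariski open subset $U$ of $\chi_0(M)$, which we may take to consist of irreducible characters. Then $U$ meets some $X_k$. Let $\alpha\in U\cap X_k$, and choose $\eta$ with $p(\eta)=\alpha\ne q(\eta)$ and $\vol(\eta)\le0$. The first half of $\eta$ extends as a flat bundle over the filling solid torus. The two halves are identified along $T$, so we can extend the second half by the same bundle. The two extended halves still have different characters. The volume of the double is unchanged, because with the same section on both solid tori their contributions cancel.

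If $\partial M_k\ne\emptyset$, this shows that $U\cap X_k\subset B(M_k)$, contrary to the inductive hypothesis. If $M_k$ is closed, the second half has volume at least that of the holonomy of $M_k$, contrary to (iii).
\end{proof}

\noindent\textbf{Remarks}
\begin{enumerate}
\item Lemma \ref{lem:sign} is a volume rigidity statement at every convex co-compact structure on $M$, and the second representation may lie in any component. The introduction of \cite{AVP} anticipates a result of this kind. Rigidity is used there only at structures that admit a co-compact extension.
\item Suppose that $\chi_0(M)$ contains geometric characters for both orientations of $M$. A generic $\alpha\in\chi_0(M)$ is then bad for neither orientation, while any gluing has non-positive volume for one of them. So $\alpha$ is the only point of its fiber in the whole of $\chi(M)$.
\end{enumerate}

\end{document}
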